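\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{void}[Theorem]{}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\U}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\CR}{\mathcal R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Da}{\mathfrak a}
\newcommand{\Dc}{\mathfrak c}
\newcommand{\Dg}{\mathfrak g}
\newcommand{\Dn}{\mathfrak n}
\newcommand{\Dt}{\mathfrak t}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\GL}{GL}
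\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Claim}[1]{\par\smallskip\noindent\underline{Claim #1.}\ }
\newcommand{\Pf}{\par\noindent\textit{Proof.}\ }
\newcommand{\EndClaim}{\hfill$\diamond$\par\smallskip}

\begin{document}
\title[Unirationality of Differential Algebraic Groups]{Unirationality and Rational Points of Differential Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which linear differential algebraic groups are differentially unirational, over any differential field of characteristic 0 and for any number of commuting derivations. This answers a question of Le\'on S\'anchez and Tressl. Unirationality descends along algebraic extensions, and it descends along all extensions exactly when there is a single derivation. We also characterise the differential fields over which every connected linear differential algebraic group has Kolchin-dense rational points. Over function fields of curves, Kolchin-density turns out to be an arithmetic property: it can be equivalent to an elliptic curve over $\Q$ having positive rank.
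\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent In 1954, Claude Chevalley proved that a connected linear algebraic group over a field of characteristic 0 is unirational over that field, cf.\ \cite{Che54}. Rosenlicht \cite{Ros57} extended this to perfect fields. As a consequence, the rational points of such a group are Zariski-dense whenever the field is infinite.

For the differential algebraic groups of Cassidy \cite{Cas72}, the general density theorems known to us ask much more of the ground field. Le\'on S\'anchez and Tressl prove Kolchin-density of rational points over differentially large fields, see \cite[\S7]{LST18}. For one derivation and algebraically closed constants, Meretzky and Pillay \cite{MP23} prove it for linear groups and their torsors over the iterated Picard-Vessiot closure. At the end of \cite[\S7]{LST18} the question is raised of what becomes of the Unirationality Theorem for linear differential algebraic groups when no largeness is assumed.

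The literal analogue fails for the group $\delta y=y$, as noted in \cite{LST24}. That obstruction is visible in the Lie algebra, but there are others. The group
\[
\{(y,w)\in\Gm\times\mathbb G_{\mathrm a}\mid \delta y/y=\delta w+w\}
\]
has Lie algebra isomorphic to $\mathbb G_{\mathrm a}$ and is not unirational, see \ref{exwound}. Our main result identifies all the obstructions.

We work with $m\geq1$ commuting derivations. A differential variety is \emph{unirational} over $K$ if it is dominated by an affine space through differential rational functions over $K$. The Lie algebra of a group is the solution set of a system of linear differential equations, and we call it \emph{parametrisable} if it is the image of a linear differential operator.

\medskip\noindent\textbf{Theorem A.} (see \ref{algdescent}--\ref{perfect} and \ref{exnodescent})
Let $G\subseteq\GL_n$ be a connected differential algebraic group over $K$, with Lie algebra $\Dg$ and Zariski closure $H$.
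\begin{enumerate}[(i),itemsep=0.5ex]
\item Assume that the derivations are linearly independent on $K$. Then $G$ is unirational over $K$ if and only if $\Dg$ is parametrisable and $G$ is birational to $\Dg$ over $K^\alg$. In this case $G(K)$ is Kolchin-dense in $G$.
\item Unirationality of $G$ descends along algebraic extensions. If $m=1$, it descends along all extensions. For each $m\geq 2$ there is a group over $\mathbb C(x_1,\dots,x_m)$ that becomes unirational after adjoining $\log x_1$, and whose rational points are not Kolchin-dense.
\item If $G$ is perfect, then $G$ is unirational over $K$ if and only if it maps onto the reductive quotient $H/R_u(H)$.
\end{enumerate}

\smallskip\noindent The assumption in (i) costs nothing as far as unirationality is concerned, see \ref{general}(ii). The criterion is a linear one. Parametrisability says that a certain module is torsion free, and the second condition then says that one explicit equation $QR=P$ between matrices of differential operators has a solution $R$ without terms of order zero.

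The same methods settle over which fields \emph{all} linear groups have dense rational points. We call $K$ \emph{linearly large} if the solutions in $K$ of each homogeneous linear system over $K$ are Kolchin-dense among all solutions. For $m=1$ this says that each such system of finite order has a fundamental matrix in $K$.

\medskip\noindent\textbf{Theorem B.} (cf.\ \ref{linlarge})
Every connected linear differential algebraic group over $K$ has a Kolchin-dense set of $K$-points if and only if $K$ is linearly large.

\medskip\noindent Such a field need not be large. It can be a purely transcendental extension of $\Q$, see \ref{exlinlarge}.

Finally, a group may have dense rational points over a small field without being unirational. For function fields of curves we can say exactly when this happens.

\medskip\noindent\textbf{Theorem C.} (cf.\ \ref{curves} and \ref{elliptic})
Let $m=1$, let $K=\Q^\alg(B)$ be the function field of a curve with a nonzero derivation, and let $G$ be a connected linear group over $K$ with parametrisable Lie algebra. After a finite extension of $K$, there is an explicit subbundle $\CR\subseteq\mathcal O_B^r$ such that $G(K)$ is Kolchin-dense if and only if a linear condition on $\Dg$ holds and no proper subbundle of $\CR$ contains $\CR_x\cap\Q^r$ for almost all $x\in B$. In particular, for each elliptic curve $Y$ over $\Q$ there is a subgroup of $\Gm^3$ over $\Q^\alg(Y)$ whose rational points are Kolchin-dense if and only if $Y(\Q)$ is infinite.

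\medskip The proofs combine two ingredients. In \S\ref{secpoles} we force a differential rational parametrisation to have a zero or pole along a generic hypersurface, and we turn its polar part into a linear operator. Comparing polar parts goes back to the algebraic proof of Liouville's theorem \cite{Ros68}. In \S\ref{seccartan} we develop Cartan subgroups of differential algebraic groups and show that, as varieties, they are commutative groups. They are then used as in the classical generic torus argument of Chevalley and Grothendieck, cf.\ \cite[\S18]{Bor91}, with the differential Weil descent of \cite{LST18} in place of the classical one.

\medskip\noindent\textbf{Outlook.} We do not have a density criterion for every individual group over every field. Theorem C shows that such a criterion must involve the arithmetic of $\Q$. We also do not know the analogue of Theorem B for non-linear groups, where Manin kernels enter.

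\section{Differential Algebraic Setup}

\begin{void}\textbf{Conventions.}
All fields have characteristic 0. We fix commuting derivations $\Delta=\{\delta_1,\dots,\delta_m\}$ and a sufficiently saturated differentially closed field $\U$ with constants $\CC$. The letters $K,L$ denote small differential subfields, and $K[\Delta]$ is the ring of linear differential operators over $K$. The letter $\theta$ denotes a monomial in $\Delta$, and $z$ is always a finite tuple of differential indeterminates over the field at hand.

Topological terms, generic points and rational maps are meant in the differential sense unless we add ``Zariski''. Irreducible means irreducible over $\U$. By quantifier elimination \cite{McG00}, definable sets are constructible. Hence definable subgroups are closed, and a dense definable subset of an irreducible variety contains a dense open set. The closure of a set of $K$-points is defined over $K$.

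We say that $K$ has \textbf{independent derivations} if $\det(\delta_ia_j)\neq0$ for some $a_1,\dots,a_m\in K$. Then $K^n$ is dense in $\U^n$, see \cite[Ch.~II, \S6]{Kol73}.
\end{void}

\begin{Definition}
An irreducible differential variety over $K$ is \textbf{unirational over $K$} if it has a generic point over $K$ with coordinates in some $K\langle z\rangle$.
\end{Definition}

\begin{void}\label{general}\textbf{Generalities.} Let $V$ be irreducible and defined over $K$.
\begin{enumerate}[(i)]
\item Unirationality passes to extension fields, to products and to dominant images over $K$.
\item If $V$ is unirational over $K\langle z\rangle$, then it is unirational over $K$, since a generic point over $K\langle z\rangle$ is generic over $K$. Notice that $K\langle z_1,\dots,z_m\rangle$ has independent derivations.
\item If $V$ is unirational over $K$ and $K$ has independent derivations, then $V(K)$ is dense in $V$.
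\item Each $f\in K\langle z\rangle\setminus K$ is differentially transcendental over $K$. Indeed, if $u$ is the highest ranking derivative on which $f$ depends, then $\theta u$ is the highest one on which $\theta f$ depends.
\end{enumerate}
\end{void}

\begin{void}\label{weil}\textbf{Reminder on differential Weil descent.} (cf.\ \cite[\S\S3,4]{LST18})
Let $L/K$ be finite with basis $b_1,\dots,b_\ell$, and let $\gamma$ range over the $K$-embeddings $L\lra\U$; these are differential. For a closed set $V\subseteq\U^n$ over $L$, the set
\[
W(V)=\Bigl\{(x_1,\dots,x_\ell)\in\U^{n\ell}\Bigm| \sum_j\gamma(b_j)x_j\in V^\gamma\text{ for all }\gamma\Bigr\}
\]
is closed and defined over $K$. The invertible matrix $(\gamma(b_j))$ identifies it with $\prod_\gamma V^\gamma$, and identifies its $K$-points with the tuples $(\gamma v)_\gamma$, $v\in V(L)$.
\end{void}

\begin{Lemma}\label{norm}
Let $A$ be a connected differential algebraic subgroup of a commutative linear algebraic group, both defined over $K$. If $A$ is unirational over a finite extension $L$ of $K$, then $A$ is unirational over $K$.
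\end{Lemma}
\begin{proof}
Let $f(z)$ be a generic point of $A$, with $f$ defined over $L$. Take tuples $x_1,\dots,x_\ell$ of differential indeterminates. The tuples $z_\gamma=\sum_j\gamma(b_j)x_j$ are differentially independent, so the $f^\gamma(z_\gamma)$ are independent generic points of $A$. Their product is generic and Galois invariant, hence has coordinates in $K\langle x_1,\dots,x_\ell\rangle$.
\end{proof}

\begin{void}\label{vector}\textbf{Vector groups.}
A \textbf{linear form} is a homogeneous linear differential polynomial. If $N$ is a left $\U[\Delta]$-module of linear forms on $\U^n$, then $N$ generates a prime differential ideal containing no other linear forms. So its zero set is irreducible, and $N$ consists of all linear forms vanishing there. We call these zero sets \textbf{vector groups}. They are exactly the closed subgroups of $\U^n$, and those defined over $K$ are cut out by linear forms over $K$, see \cite{Cas72}.

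A linear form $\lambda$ is a \textbf{torsion form} on a vector group $V$ if $D\lambda$ vanishes on $V$ for some nonzero $D\in\U[\Delta]$. The equivalence of (i) and (iv) below is familiar from linear systems theory, cf.\ \cite{CQR05}.
\end{void}

\begin{Lemma}\label{param}
For a vector group $V\subseteq\U^n$ over $K$ the following are equivalent. If they hold, we call $V$ \textbf{parametrisable}.
\begin{enumerate}[(i)]
\item $V=\Pi(\U^d)$ for a matrix $\Pi$ over $K[\Delta]$.
\item $V$ is unirational over $K$.
\item $V$ is unirational over some extension of $K$.
\item Every torsion form on $V$ vanishes on $V$.
\end{enumerate}
If $m=1$, then $\Pi:\U^d\lra V$ can be chosen to be an isomorphism over $K$.
\end{Lemma}
\begin{proof}
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume (iii), let $\lambda$ be a torsion form, and let $v$ be a generic point in $L\langle z\rangle$, where $L$ is large enough. Then $\lambda(v)$ is differentially algebraic over $L$, so it lies in $L$ by \ref{general}(iv). Thus $\lambda$ is constant on $V$, hence zero.

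Assume (iv). The module of linear forms over $K$, modulo those vanishing on $V$, is finitely generated and torsion free over the Noetherian domain $K[\Delta]$. It therefore embeds in some $K[\Delta]^d$, see \cite[3.4.3]{MR01}. Let the rows of $\Pi$ be the images of the coordinate functions. The same linear forms vanish on $V$ and on $\Pi(\U^d)$, which gives (i). If $m=1$, then $K[\Delta]$ is a left and right principal ideal domain and the module is itself free.
\end{proof}

\begin{void}\label{jets}\textbf{Jets and Lie algebras.}
As in \cite[\S4]{LST18}, let $\U_k=\U[\epsilon_1,\dots,\epsilon_m]/(\epsilon_1,\dots,\epsilon_m)^{k+1}$. The Taylor expansion $a\mapsto\sum_\xi\delta^\xi(a)\epsilon^\xi/\xi!$, applied to each entry, is a ring homomorphism
\[
\nabla_k:M_n(\U)\lra M_n(\U_k).
\]
We also regard $M_n(\U)$ as a subring of $M_n(\U_k)$ in the standard way. Then $\nabla_k$ is the identity on $M_n(\CC)$. We view $\GL_n(\U_k)$ as a linear algebraic group over $\U$ with Lie algebra $M_n(\U_k)$.

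For a closed subset $V$ of $M_n$ or $\GL_n$, let $\Jet_kV$ be the Zariski closure of $\nabla_kV$. Then $a\in V$ if and only if $\nabla_ka\in\Jet_kV$ for all $k$. A subset $S\subseteq V$ is dense if and only if each $\nabla_kS$ is Zariski-dense in $\Jet_kV$.

If $G\subseteq\GL_n$ is a connected differential algebraic group, then $G_k:=\Jet_kG$ is a connected algebraic group. The \textbf{Lie algebra} of $G$ is
\[
\Dg=\{X\in M_n(\U)\mid\nabla_kX\in\Lie G_k\text{ for all }k\}.
\]
It is stable under conjugation by $G$. For nilpotent $X$ we have
\[
\exp X\in G\iff X\in\Dg,\leqno{(*)}
\]
because this holds in each $G_k$ and $\nabla_k$ commutes with $\exp$.
\end{void}

\begin{Lemma}\label{lie}
If $G$ is defined over $K$, then $\Dg$ is a vector group over $K$, and $\Jet_k\Dg=\Lie G_k$ for all $k$.
\end{Lemma}
\begin{proof}
Let $N_k$ be the set of linear parts of $f(1+x)$, where $f$ is a differential polynomial of order at most $k$ vanishing on $G$. This is the annihilator of $\Lie G_k$. Taking linear parts commutes with $\Delta$, so $N=\bigcup_kN_k$ is a $\U[\Delta]$-module, and $\Dg$ is its zero set. For $l\geq k$ the homomorphism $G_l\lra G_k$ is surjective, hence so is its differential. Therefore the elements of $N$ of order at most $k$ lie in $N_k$. Now apply \ref{vector}.
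\end{proof}

\section{Commutative Groups and Moving Poles}\label{secpoles}

\begin{void}\label{setup}\textbf{Notation and setup.}
A \textbf{logarithm} of $y\in\Gm^r$ is an $\eta\in\U^r$ with $\delta_i\eta_j=\delta_iy_j/y_j$ for all $i,j$. It exists and is unique modulo $\CC^r$. If $P$ is an operator without terms of order zero, then $P\log y$ is a well defined differential rational function of $y$.

Let $\Da\subseteq\U^r\times\U^d$ be a vector group over $K$ containing $\CC^r\times0$. It is given by a system $P\eta=Qw$, where $P,Q$ are matrices over $K[\Delta]$ and $P$ has no terms of order zero. We put
\[
A=\{(y,w)\in\Gm^r\times\U^d\mid P\log y=Qw\}\quad\text{and}\quad V=\{w\in\U^d\mid Qw=0\}.
\]
A \textbf{splitting} of $\Da$ over $L\supseteq K$ is a matrix $R$ over $L[\Delta]$, without terms of order zero, such that $QR=P$. It gives isomorphisms
\[
A\cong\Gm^r\times V\quad\text{and}\quad\Da\cong\U^r\times V\leqno{(\dagger)}
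\]
over $L$, namely $(y,w)\mapsto(y,w-R\log y)$ and $(\eta,w)\mapsto(\eta,w-R\eta)$.
\end{void}

\begin{Proposition}\label{poles}
Let $K$ have independent derivations. Suppose that $A$ has a point $(y,w)$ in $K\langle z\rangle$ with $y^\mu\notin K$ for all $\mu\in\Z^r\setminus\{0\}$. Then $\Da$ has a splitting over $K$.
\end{Proposition}
\begin{proof}
Take new differential indeterminates $z^0,z^1,s$, where $z^0$ and $z^1$ are tuples of the same length as $z$. Put $E=K\langle z^0,z^1\rangle$, $\xi_i=\delta_is$ and $F=E\langle\xi_1,\dots,\xi_m\rangle$. Then $s$ is transcendental over $F$ and $E\langle s\rangle=F(s)$. Let $\Sigma$ be the field of Puiseux series in $s$ over $F^\alg$, with valuation $v$. It is a differential field extension of $E\langle s\rangle$ under the termwise rule
\[
\delta_i(cs^\alpha)=\delta_i(c)s^\alpha+\alpha c\,\xi_is^{\alpha-1}.
\]
Let $\Lambda\subseteq\Q^r$ be the set of all $v(y')$ with $(y',w')\in A(\Sigma)$.

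\Claim1 $\Lambda$ spans $\Q^r$.
\Pf Otherwise some $\mu\in\Z^r\setminus\{0\}$ is orthogonal to $\Lambda$. Let $k$ be the order of $f=y^\mu\in K\langle z\rangle\setminus K$. Write $f=p/q$ with differential polynomials of order at most $k$, and pick $j$ such that $f$ depends on a derivative of $z_j$ of order $k$. For $\theta=\prod\delta_i^{k_i}$ write $\xi^\theta=\prod\xi_i^{k_i}$. Let $c$ be a variable. In $p$ and $q$, substitute $\theta z^0_j+c\,\xi^\theta$ for $\theta z_j$ when $\theta$ has order $k$, and substitute $\theta z_i^0$ for every other $\theta z_i$. This gives nonzero polynomials $p^*(c),q^*(c)$. The derivative of $p^*/q^*$ at $c=0$ is
\[
\sum_{\ord\theta=k}\frac{\partial f}{\partial(\theta z_j)}(z^0)\,\xi^\theta\neq0 .
\]
So $p^*/q^*$ is not constant. It has order $e\neq0$ at some point $c_0\in F^\alg$, and $c_0$ is algebraic over $K\langle z^0,s\rangle$.

Choose a rational number $\varepsilon>0$ with $\varepsilon\deg p^*<1$ and $\varepsilon\deg q^*<1$. With $\mathbf e_j$ the $j$-th unit vector, put
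\[
\tilde z=z^0+\Bigl(\frac{c_0s^k}{k!}+\frac{s^{k+\varepsilon}}{(1+\varepsilon)\cdots(k+\varepsilon)}\Bigr)\mathbf e_j+s^{k+1}z^1 .
\]
Modulo terms of valuation at least $1$, the derivatives of $\tilde z$ of order at most $k$ are the values substituted above, for $c=c_0+s^\varepsilon$. Hence $v(p(\tilde z))=\varepsilon\ord_{c_0}p^*$, and likewise for $q$. Thus $v(f(\tilde z))=\varepsilon e\neq0$. Because of the summand $s^{k+1}z^1$, the tuple $\tilde z$ is differentially independent over $K$. So $z\mapsto\tilde z$ defines an embedding $K\langle z\rangle\lra\Sigma$, and the image of $(y,w)$ contradicts the choice of $\mu$.
\EndClaim

\Claim2 For each $\nu\in\Lambda$ there is $\Phi\in E\langle s\rangle^d$ with $Q\Phi=(P\nu)\log s$.
\Pf Let $\operatorname{tr}:F^\alg\lra F$ be the normalised trace, and define $\pi:\Sigma\lra F[s^{-1}]$ by
\[
\pi\Bigl(\sum_\alpha c_\alpha s^\alpha\Bigr)=\sum_{\alpha\in\Z,\ \alpha<0}\operatorname{tr}(c_\alpha)s^\alpha .
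\]
This map is $F$-linear and commutes with $\Delta$. If $u=cs^\alpha(1+h)$ with $v(h)>0$, then $\delta_iu/u-\alpha\xi_i/s$ has valuation greater than $-1$. So $\pi(\delta_iu/u)=\alpha\,\delta_is/s$. Now take $(y',w')\in A(\Sigma)$ with $v(y')=\nu$, and apply $\pi$ to the equation $P\log y'=Qw'$.
\EndClaim

\Claim3 For each $\nu\in\Lambda$ there is a column $R_\nu$ over $E\langle s\rangle[\Delta]$, without terms of order zero, such that $QR_\nu=P\nu$.
\Pf Let $\Phi$ be as in Claim 2 and let $t$ be a transcendental constant. Substituting $ts$ for $s$ does not change $(P\nu)\log s$. So the coefficient $\Phi_0$ of $t^0$ in $\Phi(ts)\in E\langle s\rangle((t))^d$ also satisfies $Q\Phi_0=(P\nu)\log s$.

For a differential indeterminate $\eta$, consider the $E$-linear derivation
\[
D_\eta=\sum_\theta\theta(s\eta)\frac{\partial}{\partial(\theta s)}:\ E\langle s\rangle\lra E\langle s\rangle\{\eta\}.
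\]
It commutes with $\Delta$, and $D_\eta(\delta_is/s)=\delta_i\eta$. Hence $R_\nu\eta:=D_\eta\Phi_0$ defines a column of operators with $QR_\nu=P\nu$. Its term of order zero is $D_1\Phi_0$. By Euler's identity $D_1(\Phi(ts))=t\frac{d}{dt}\Phi(ts)$, and the right hand side has no term in $t^0$. So $D_1\Phi_0=0$.
\EndClaim

By Claim 1, suitable $\Q$-linear combinations of the $R_\nu$ are the columns of a splitting over $K\langle z^0,z^1,s\rangle$. Since $K$ has independent derivations, we can specialise $z^0,z^1,s$ in $K$ so that no denominator vanishes. The result is a splitting over $K$.
\end{proof}

\begin{Example}\label{exwound}
Let $m=1$, $P=\delta$ and $Q=\delta+1$. The map $f\mapsto(f+\delta f,\delta f)$ is an isomorphism $\U\lra\Da$. But $(\delta+1)R=\delta$ has no solution over any field, so $A$ is not unirational over any field.
\end{Example}

\begin{Lemma}\label{ordsplit}
Let $m=1$ and let $\Da$ be parametrisable. If $\Da$ has a splitting over some extension $L$ of $K$, then it has one over $K$.
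\end{Lemma}
\begin{proof}
Writing coefficients on the right shows that any $K$-basis of $L$ is a basis of $L[\delta]$ as a left $K[\delta]$-module. Take a basis containing $1$. The component of a splitting at $1$ is a matrix $R_0$ over $K[\delta]$ with $QR_0=P$. Its terms of order zero are the vectors $v_j=R_0(\mathbf e_j)$, and these lie in $V(K)$.

By $(\dagger)$, the group $V$ is parametrisable. By \ref{param} there is an isomorphism $\Pi:\U^{d'}\lra V$ over $K$, so $v_j=\Pi(u_j)$ with $u_j\in K^{d'}$. Then $R\eta=R_0\eta-\sum_j\Pi(\eta_ju_j)$ is a splitting over $K$.
\end{proof}

\begin{Example}\label{exnodescent}
Let $m\geq2$ and $K=\mathbb C(x_1,\dots,x_m)$, with $\delta_i=\partial/\partial x_i$. Let $A\subseteq\Gm\times\U^2$ be given by
\[
\delta_1w_2-\delta_2w_1=\frac1{x_1}\cdot\frac{\delta_2y}{y}.
\]
Here $V$ is the image of $(\delta_1,\delta_2)$, and $R=(\log x_1)\cdot(\delta_1,\delta_2)$ is a splitting. So $A$ is connected and unirational over $K(\log x_1)$.

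Now let $(y,w)\in A(K)$, and regard its coordinates as rational functions of $x_2$. The residue at a point $a$ algebraic over $\mathbb C(x_1,x_3,\dots,x_m)$ commutes with $\delta_1$ and vanishes on the image of $\delta_2$. Hence $\delta_1(\operatorname{res}_aw_2)=(\ord_ay)/x_1$. As $\log x_1$ is not algebraic, $\ord_ay=0$ for all $a$. Thus $\delta_2y=0$ on $A(K)$, and $A(K)$ is not dense in $A$.
\end{Example}

\section{Cartan Subgroups}\label{seccartan}

\noindent From now on $G\subseteq\GL_n$ is a connected differential algebraic group over $K$, with Lie algebra $\Dg$ and Zariski closure $H$.

\begin{void}\label{classical}\textbf{Reminder on algebraic groups.}
Let $T$ be a maximal torus of a connected linear algebraic group $H'$. Its centraliser $Z$ is connected and nilpotent, so $Z=T\times Z_u$ with $Z_u$ unipotent. The union of the conjugates of $Z$ is Zariski-dense in $H'$, and the union of the conjugates of $\Lie Z$ is Zariski-dense in $\Lie H'$, see \cite[\S\S11,12,18]{Bor91}.

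Let $\lambda$ be a cocharacter of $T$ with centraliser $Z$, and let $U^\pm$ be the subgroups contracted to $1$ by $\lambda^{\pm1}$. Then multiplication $U^-\times Z\times U^+\lra H'$ is an open immersion, see \cite[Proposition 2.1.8]{CGP15}.
\end{void}

\begin{Definition}
A maximal torus $T$ of $H$ is \textbf{adapted} to $G$ if $G$ contains all elements of $T$ whose eigenvalues lie in $\CC$. In this case the centraliser $C$ of $T$ in $G$ is called a \textbf{Cartan subgroup} of $G$, and we write $\Dc$ for the centraliser of $T$ in $\Dg$.
\end{Definition}

If $T$ consists of diagonal matrices, then $T(\CC)$ is Zariski-dense in $T$ and fixed by $\nabla_k$. So such a $T$ is adapted if and only if $T\subseteq G_k$ for all $k$. It is then a maximal torus of $G_k$, because $G_k\lra H$ has unipotent kernel.

\begin{Lemma}\label{adapted}
Adapted tori exist over $\U$.
\end{Lemma}
\begin{proof}
Let $g=g_sg_u$ be the Jordan decomposition of a generic point of $G$ over $K^\alg$. It is Zariski-generic in $H$, hence conjugate to a Zariski-generic point of the centraliser of a maximal torus over $K^\alg$. So $g_s$ generates a Zariski-dense subgroup of a maximal torus $T$. After conjugating in $\GL_n$ we may assume that $T$ is diagonal. We have
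\[
\nabla_kg=g_s\cdot(g_s^{-1}\nabla_kg_s)\cdot\nabla_kg_u .
\]
The three factors are block diagonal for the eigenspaces of $g_s$, and the first two are scalar on each block. So they commute. The last two are unipotent. Hence $g_s$ is the semisimple part of $\nabla_kg\in G_k$, and $T\subseteq G_k$.
\end{proof}

\begin{Proposition}\label{cell}
Let $T$ be an adapted torus over $K$ with Cartan subgroup $C$. Let $Z=T\times Z_u$ be its centraliser in $H$, and write $\Lie Z=\Dt\oplus\Dn$ accordingly.
\begin{enumerate}[(i)]
\item $C$ is connected and Zariski-dense in $Z$. The map $(y,w)\mapsto y\exp w$ identifies $C$, as a differential variety over $K$, with a subgroup $A$ of the commutative group $T\times\Dn$.
\item Suppose that $T\cong\Gm^r$ is split over $K$. Then $\Dc\subseteq\Dt\times\Dn=\U^r\times\Dn$ contains $\CC^r\times0$, and $A$ is the group attached to $\Da=\Dc$ in \ref{setup}.
\item If $T$ is split over $K$, then there is a decomposition $\Dg=\Dg^-\oplus\Dc\oplus\Dg^+$ into vector groups over $K$ such that
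\[
\Dg^-\times C\times\Dg^+\lra G,\qquad(X,c,Y)\longmapsto\exp(X)\,c\,\exp(Y)
\]
is an isomorphism over $K$ onto a dense open subset.
\item If $T$ is diagonal, then $\Jet_kC$ is the centraliser of $T$ in $G_k$, and $\Jet_k\Dc$ is its Lie algebra.
\end{enumerate}
\end{Proposition}
\begin{proof}
The map in (i) is an isomorphism $T\times\Dn\lra Z$ over $K$, and the rest of (i) can be checked over an extension. So we assume that $T$ is split and, after conjugating by an element of $\GL_n(K)$, diagonal. Choose a cocharacter $\lambda$ that separates the weights of $T$ on $\U^n$, and order the weight spaces by $\lambda$. Over $\U$ and over each $\U_k$, the matrices commuting with $T$ are then the block diagonal ones.

Let $\Omega\subseteq\GL_n$ be the Zariski-open set of products $u^-cu^+$, where $c$ is block diagonal and $u^-,u^+$ are lower and upper block unitriangular. The factors are unique and depend regularly on the product. By \ref{classical}, the elements of $\Omega(\U_k)$ whose three factors lie in $G_k$ form a Zariski-dense subset of $G_k$. This subset is Zariski-closed in $\Omega(\U_k)$, so it equals $G_k\cap\Omega(\U_k)$. As $\nabla_k$ respects the factorisation, the factors of any $g\in G\cap\Omega$ lie in $G$. Thus
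\[
G\cap\Omega\cong G^-\times C\times G^+,
\]
where $G^\pm$ are the groups of block unitriangular elements of $G$. Since $G\cap\Omega$ is dense and open in $G$, the three factors are irreducible, and their jets are the corresponding three subgroups of $G_k$.

The $\CC$-vector space $\Dg$ is stable under conjugation by $T(\CC)$. So it is the sum of its intersections with the weight spaces of $T$. In particular $\Dg=\Dg^-\oplus\Dc\oplus\Dg^+$, with $\Dg^\pm$ strictly block triangular. By $(*)$ in \ref{jets} we have $G^\pm=\exp\Dg^\pm$. This proves (iii), the first sentence of (i) and, together with \ref{lie}, also (iv).

We have $\Dt\subseteq\Lie G_k$, so the constant matrices in $\Dt$ lie in $\Dc$. Let $(y,w)\in T\times\Dn$, and let $\eta\in\Dt$ be a logarithm of $y$. Then $y^{-1}\nabla_ky=\exp(\nabla_k\eta-\eta)$, since the full Taylor series on both sides have the same constant term and the same logarithmic derivatives in the $\epsilon_i$. The nilpotent matrix $\nabla_k\eta-\eta$ is scalar on each block, so it commutes with $\nabla_kw$. Hence
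\[
\nabla_k(y\exp w)=y\cdot\exp\bigl(\nabla_k(\eta+w)-\eta\bigr).
\]
As $y\in G_k$ and $\eta\in\Lie G_k$, this element lies in $G_k$ if and only if $\nabla_k(\eta+w)\in\Lie G_k$. Therefore $y\exp w\in C$ if and only if $\eta+w\in\Dc$. This proves (ii), and shows that $A$ is a subgroup.
\end{proof}

In particular, $G$ is birational over $\U$ to the commutative group $\Dg^-\times A\times\Dg^+$.

We now let the torus move. Call $X\in\Dg$ \textbf{regular} if the centraliser in $H$ of its semisimple part is the centraliser of an adapted torus $T_X$. Then $T_X$ is the unique maximal torus of that centraliser, so it is defined over $K(X)$. We write $C_X$ for the corresponding Cartan subgroup.

\begin{Proposition}\label{genericCartan}
The regular elements contain a dense open subset of $\Dg$. If $X$ is generic in $\Dg$ over $K$, then $X$ is regular, and every generic point of $C_X$ over $K\langle X\rangle$ is generic in $G$ over $K$.
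\end{Proposition}
\begin{proof}
Let $T$ be an adapted torus over some $L\supseteq K$. By \ref{cell}(iv) and \ref{classical}, applied to all $G_k$, the conjugation maps $G\times C\lra G$ and $G\times\Dc\lra\Dg$ have dense image. The elements $Y\in\Dc$ whose $\Dt$-component separates the weights of $T$ on $\U^n$ form a nonempty open subset of $\Dc$. For such $Y$ and for $g\in G$, the element $X=gYg^{-1}$ is regular and $C_X=gCg^{-1}$. These elements form a dense definable subset of $\Dg$, which proves the first assertion.

Now let $g,Y,c$ be independent generic points of $G,\Dc,C$ over $L$. Then $X=gYg^{-1}$ is generic in $\Dg$ and $gcg^{-1}$ is generic in $G$. Moreover, $gcg^{-1}$ is generic in $C_X$ over $L\langle g,Y\rangle$. Since $\Dg$ and $C_X$ are irreducible, every pair as in the statement is the image of $(X,gcg^{-1})$ under an automorphism of $\U$ over $K$.
\end{proof}

\section{The Unirationality Theorem}

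\begin{Lemma}\label{splitcase}
Let $K$ have independent derivations, and let $T$ be an adapted torus that is defined and split over $K$. Then $G$ is unirational over $K$ if and only if $\Dg$ is parametrisable and $\Dc$ has a splitting over $K$. In this case $G$ is birational to $\Dg$ over $K$.
\end{Lemma}
\begin{proof}
By \ref{cell}, $G$ is birational to $\Dg^-\times A\times\Dg^+$ over $K$. If $G$ is unirational, then so is $A$. The $T$-component of a generic point of $A$ is Zariski-generic in $T$, so \ref{poles} gives a splitting.

Whenever there is a splitting, $(\dagger)$ in \ref{setup} shows that $A$ is birational to $\Dc$. Then $G$ is birational to $\Dg$, and \ref{param} finishes the proof.
\end{proof}

Together with \ref{adapted}, this shows that $\Dg$ is parametrisable as soon as $G$ is unirational over some field.

\begin{Theorem}\label{algdescent}
If $G$ is unirational over $K^\alg$, then $G$ is unirational over $K$.
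\end{Theorem}
\begin{proof}
By \ref{param}, $\Dg$ has a generic point $X$ in a field $F=K\langle z\rangle$. The torus $T_X$ is defined over $F$. Let $F'$ be a finite extension of $F$ over which $T_X$ splits and $G$ is unirational. By \ref{cell}(iii), $C_X$ is unirational over $F'$. By \ref{cell}(i) and \ref{norm} it is unirational over $F$. So $C_X$ has a generic point over $F$ in some $K\langle z,z'\rangle$. By \ref{genericCartan} this point is generic in $G$ over $K$.
\end{proof}

\begin{Theorem}\label{main}
Let $K$ have independent derivations. The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is unirational over $K$.
\item $\Dg$ is parametrisable and $G$ is birational to $\Dg$ over $K^\alg$.
\item $\Dg$ is parametrisable and, for some (equivalently: for every) adapted torus over $K^\alg$, the vector group $\Dc$ has a splitting over $K^\alg$.
\end{enumerate}
If these conditions hold, then $G(K)$ is dense in $G$.
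\end{Theorem}
\begin{proof}
Each condition implies that $\Dg$ is parametrisable. Then $\Dg(K)$ is dense in $\Dg$, so it contains a regular element, and there is an adapted torus over $K$. By \ref{splitcase} and \ref{param}, condition (ii) and both versions of (iii) say that $G$ is unirational over $K^\alg$. Now apply \ref{algdescent} and \ref{general}(iii).
\end{proof}

In the next two results $K$ is arbitrary. When proving unirationality we may replace $K$ by $K\langle z\rangle^\alg$, because of \ref{general}(ii) and \ref{algdescent}. If $\Dg$ is parametrisable, this puts us in the situation of \ref{splitcase}.

\begin{Corollary}\label{ordinary}
Let $m=1$. If $G$ is unirational over some extension of $K$, then $G$ is unirational over $K$. If in addition $\delta\neq0$ on $K$, then $G$ is birational to an affine space over $K^\alg$.
\end{Corollary}
\begin{proof}
We may assume that we are in the situation of \ref{splitcase}. The group $\Dc$ is a direct summand of $\Dg$, hence parametrisable, and it has a splitting over some extension. So the first assertion follows from \ref{ordsplit}. The second follows from \ref{main}(ii) and \ref{param}.
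\end{proof}

We call $G$ \textbf{perfect} if its commutator subgroup is dense.

\begin{Theorem}\label{perfect}
\begin{enumerate}[(i)]
\item Suppose that $H$ has no nontrivial character over $\U$. Then $G$ is unirational over $K$ if and only if $\Dg$ is parametrisable.
\item Suppose that $G$ is perfect. Then $G$ is unirational over $K$ if and only if $G$ maps onto $\bar H=H/R_u(H)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(i) Let $\Dg$ be parametrisable. We may assume that we are in the situation of \ref{splitcase}, and we use the notation of \ref{cell}. The groups $G^\pm\cong\Dg^\pm$ are unirational over $K$. Their Zariski closures $U^\pm$ generate an algebraic group $N$, which is normalised by $Z$ and hence normal in $H$. The group $H/N$ is a quotient of $Z$ without nontrivial characters. So it is unipotent, and $T\subseteq N$.

For large $k$ we have $N=(U^-U^+)^k$. Multiplying independent generic points of $G^\pm$, we get a point of $G(K\langle z\rangle)$ that is Zariski-generic in $N$. It lies in $\Omega$. Let $(y,w)\in A$ correspond to its middle factor. Since $T\subseteq N$, the point $y$ is Zariski-generic in $T$. So $\Dc$ has a splitting by \ref{poles}, and \ref{splitcase} applies.

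(ii) Fix an adapted torus $T$ over $\U$, with image $\bar T\cong T$ in $\bar H$. If $G$ is unirational, then $C\lra T$ is surjective by \ref{splitcase} and $(\dagger)$. So the image of $G$ contains $\bar T$ and its conjugates under a Zariski-dense subgroup of $\bar H$. These tori generate a normal algebraic subgroup containing $\bar T$, which must be $\bar H$.

Conversely, let $G$ map onto $\bar H$. As $H$ is perfect, by (i) it suffices to show that $\Dg$ is parametrisable. Let $\Dg_0\subseteq\Dg$ be the common zero set of the torsion forms on $\Dg$. The factorisation of $H\cap\Omega$ maps to that of the big cell of $\bar H$. So the homomorphism $C\lra T$ has dense image, hence is surjective.

Let $W\subseteq\Lie H$ be the weight space of a nontrivial character $\alpha$ of $T$. Choose a complete flag $(W_j)$ in $W$ that is stable under $Z_u$. We show by induction that $\Dg\cap W_j\subseteq\Dg_0$. Let $\mu:W_j\lra W_j/W_{j-1}\cong\U$ be the projection. The group $C$ acts on this line through $\alpha$, so $\mu(\Dg\cap W_j)$ is $0$ or $\U$. In the first case there is nothing to prove. In the second, let $\lambda$ be a torsion form. It vanishes on $\Dg\cap W_{j-1}$, so by \ref{vector} it agrees on $\Dg\cap W_j$ with $D\mu$ for some $D\in\U[\Delta]$. As $\mu$ is surjective and $\lambda$ is a torsion form, $D=0$.

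Thus $\Dg^\pm\subseteq\Dg_0$. Also $\Dg_0$ is stable under conjugation by $G$. Hence $\Jet_k\Dg_0$ is an ideal of $\Lie G_k$, and the quotient is nilpotent by \ref{cell}(iv). But $G_k$ is perfect, so $\Jet_k\Dg_0=\Lie G_k$ for all $k$. Therefore $\Dg_0=\Dg$.
\end{proof}

\section{Kolchin-Denseness over Linearly Large Fields}

\begin{Definition}
A differential field $K$ is \textbf{linearly large} if $V(K)$ is dense in $V$ for every vector group $V$ over $K$.
\end{Definition}

\begin{Remark}\label{exlinlarge}
\begin{enumerate}[(i)]
\item Let $m=1$. A finitely generated $K[\delta]$-module is the direct sum of a free module and one of finite dimension over $K$. Hence $K$ is linearly large if and only if every system $\delta u=Mu$ over $K$ has a fundamental matrix with entries in $K$. (This condition forces $\delta\neq0$ on $K$.)
\item Start with $K_0=\Q$, and obtain $K_{i+1}$ by adjoining independent generic points of all vector groups over $K_i$. The union is linearly large. As a pure field it is purely transcendental over $\Q$, so it is not large.
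\end{enumerate}
\end{Remark}

\begin{Theorem}\label{linlarge}
The following are equivalent.
\begin{enumerate}[(i)]
\item $K$ is linearly large.
\item $G(K)$ is dense in $G$ for every connected linear differential algebraic group $G$ over $K$.
\end{enumerate}
These conditions pass to every algebraic extension of $K$.
\end{Theorem}
\begin{proof}
Clearly (ii) implies (i). Assume (i), and let $L/K$ be finite. For a closed set $V$ over $L$, let $V^*$ be the closure of $\{(\gamma v)_\gamma\mid v\in V(L)\}$ in $\prod_\gamma V^\gamma$. The Weil descent of a vector group is a vector group. So by \ref{weil},
\[
V^*=\prod_\gamma V^\gamma\quad\text{for every vector group $V$ over $L$}.\leqno{(+)}
\]
In particular $L$ is linearly large, which gives the last assertion.

\Claim1 If $A$ is a group over $L$ as in \ref{setup}, then $A^*=\prod_\gamma A^\gamma$.
\Pf The homomorphism $(y,w)\mapsto((\delta_iy_j/y_j)_{i,j},w)$ maps $A$ onto a vector group $\bar A$ over $L$, with kernel $(\CC^\times)^r$. By $(+)$ for $\CC^r$, the group $A^*$ contains $\prod_\gamma(\CC^\times)^r$. Every $L$-point of $\bar A$ lifts to an $L$-point of $A$. Indeed, a system $\delta_iu=\omega_iu$ over $L$ with a nonzero solution in $\U$ has one in $L$. So the image of $A^*$ is a closed subgroup containing $\bar A^*=\prod_\gamma\bar A^\gamma$.
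\EndClaim

\Claim2 If $X\in\Dg(K)$ is regular, then $C_X(K)$ is dense in $C_X$.
\Pf By \ref{cell}(i) we may replace $C_X$ by the commutative group $A$. Let $L$ be a finite extension splitting $T_X$. By \ref{cell}(ii) and Claim 1, the tuples $(\gamma a)_\gamma$ with $a\in A(L)$ are dense in $A^{[L:K]}$. The multiplication map $A^{[L:K]}\lra A$ is surjective and sends them into $A(K)$.
\EndClaim

Let $G'$ be the closure of $G(K)$. Consider the set of all $X\in\Dg$ such that $G'$ contains the centraliser in $G$ of the semisimple part of $X$. This set is definable over $K$. It is dense in $\Dg$ by Claim 2, by \ref{genericCartan} and by the density of $\Dg(K)$. So it contains a generic point of $\Dg$ over $K$. By \ref{genericCartan}, $G'$ contains a generic point of $G$ over $K$, and $G'=G$.
\end{proof}

\section{Kolchin-Denseness over Function Fields of Curves}

\noindent In this section $m=1$, $B$ is a smooth projective irreducible curve over $\Q^\alg$, and $K=\Q^\alg(B)$ carries a nonzero derivation $\delta$. We write $\ell y=(\delta y_j/y_j)_j$. ``Almost all'' means all but finitely many.

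\begin{void}\textbf{The residue bundle.}
Assume that $\Dg$ is parametrisable. Then there is an adapted torus $T$ over $K$, and we assume that $T\cong\Gm^r$ is split over $K$. This can always be achieved by a finite extension. Write the equations of $\Dc$ as $P_1\delta\eta=Qw$, and put
\[
\CR=\{\rho\in K^r\mid P_1\circ\rho=QR\text{ for some column $R$ over }K[\delta]\},
\]
where $\rho$ is regarded as a column of operators of order zero. This is a $K$-subspace of $K^r$. We identify subspaces of $K^r$ with subbundles of $\mathcal O_B^r$, and write $\CR_x\subseteq(\Q^\alg)^r$ for the fibre at $x\in B$.
\end{void}

\begin{Lemma}\label{residue}
There is a finite set $S\subseteq B$ such that $\ord_xy\in\CR_x$ for all $(y,w)\in A(K)$ and all $x\notin S$.
\end{Lemma}
\begin{proof}
Let $O$ be the coordinate ring of an affine open subset of $B$ on which $\delta$ is a regular vector field without zeros and the coefficients of $P_1,Q$ are regular. Let $M$ be the cokernel of left multiplication by $Q$ on columns over $O[\delta]$. It is a finitely generated right $O[\delta]$-module, and $\phi:O^r\lra M$, $\rho\mapsto P_1\circ\rho$, is right $O$-linear.

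Filter $M$ by order. The associated graded module is finitely generated over a polynomial ring over $O$. By generic freeness we may shrink the open set so that all graded pieces are projective over $O$. The image of $\phi$ lies in some step $M_j$ of the filtration, and after shrinking again $M_j/\phi(O^r)$ is free. Then $M$ and $M/\phi(O^r)$ are flat over $O$. So for each $x$ in the open set, with maximal ideal $\mathfrak m_x$, the kernel of $\phi$ modulo $\mathfrak m_x$ is $\CR_x$.

Let $\tau$ be a uniformiser at $x$. The function $\delta^j(\ell\tau)$ has a pole of order exactly $j+1$. So $D\mapsto D(\ell\tau)$ is an isomorphism of left $O[\delta]$-modules from $O[\delta]/O[\delta]\mathfrak m_x$ onto the module $K/\mathcal O_{B,x}$ of polar parts. If $\nu=\ord_xy$, then the polar part of $\ell y$ is that of $\nu\cdot\ell\tau$. Taking polar parts in $P_1(\ell y)=Qw$ therefore gives $\phi(\nu)\in M\mathfrak m_x$.
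\end{proof}

\begin{Theorem}\label{curves}
$G(K)$ is dense in $G$ if and only if the following two conditions hold.
\begin{enumerate}[(a)]
\item $\delta\eta\in\CR\otimes_K\U$ for all $(\eta,w)\in\Dc$.
\item No proper subbundle of $\CR$ contains $\CR_x\cap\Q^r$ for almost all $x\in B$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The groups $\Dg^\pm$ are parametrisable, so their $K$-points are dense. By \ref{cell} we may therefore replace $G$ by $A$. Put $\Lambda_x=\CR_x\cap\Q^r$.

Suppose that $A(K)$ is dense. Let $\CR'\subseteq\CR$ contain $\Lambda_x$ for almost all $x$, and let $\mu:K^r\lra K$ be a $K$-linear map vanishing on $\CR'$. By \ref{residue}, the functions $\mu(\ell y)$ with $(y,w)\in A(K)$ have their poles in a fixed finite set, and the orders of these poles are bounded. So they span a space of finite dimension over $\Q^\alg$ and satisfy a nonzero linear differential equation. By density, $\mu(\delta\eta)$ is a torsion form on $\Dc$. It vanishes, because $\Dc$ is parametrisable. Hence $\delta\eta\in\CR'\otimes\U$ on $\Dc$. Taking $\CR'=\CR$ gives (a). Every $\rho\in\CR$ is of the form $\delta\eta$ with $(\eta,w)\in\Dc$, namely for $w=R(1)$. So $\CR'=\CR$ in general, which is (b).

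Conversely, assume (a) and (b). Choose a basis $\rho_1,\dots,\rho_e$ of $\CR$ and columns $R_j$ with $P_1\circ\rho_j=QR_j$. For $\omega=\sum_ju_j\rho_j\in\CR\otimes\U$ put $R\omega=\sum_jR_ju_j$. By (a), the map $(y,w)\mapsto(y,w-R(\ell y))$ is an isomorphism $A\lra A_1\times V$ over $K$, where
\[
A_1=\{y\in\Gm^r\mid\ell y\in\CR\otimes\U\}.
\]
In the same way $V$ is a quotient of $\Dc$, so $V(K)$ is dense in $V$. The subgroup $(\Q^\times)^r$ of $A_1(K)$ is dense in the kernel of $\ell$. It remains to show that $\ell(A_1(K))$ is dense in $\CR\otimes\U$.

Choose a number field $k$ and a model $B_k$ of $B$ over which $\CR$ is defined. Then $\Lambda_x$ depends only on the closed point of $B_k$ below $x$. Let $\Lambda$ be the direct sum of these spaces over all closed points. We view its elements as $r$-tuples of $\Q$-divisors on $B_k$. By the Mordell--Weil theorem, those $D\in\Lambda$ with a principal multiple form a subspace of finite codimension. If $ND=\operatorname{div}y$ with $y$ defined over $k$, put $\omega_D=N^{-1}dy/y$. This depends linearly on $D$, and has simple poles with residues in the fibres of $\CR$. So its image in $(\mathcal O^r/\CR)\otimes\Omega^1_{B_k}$ is a global section. The space of such sections has finite dimension over $\Q$. Hence there is a subspace $\Lambda'\subseteq\Lambda$ of finite codimension, each element of which has a multiple of the form $\operatorname{div}y$ with $y\in A_1(K)$. Having finite codimension, $\Lambda'$ projects onto $\Lambda_x$ for almost all $x$.

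Suppose that $\ell(A_1(K))$ is not dense. In the coordinates $u=(u_1,\dots,u_e)$ it then satisfies an equation $\sum_{j\leq h}\lambda_j\cdot\delta^ju=0$ with $\lambda_j\in K^e$ and $\lambda_h\neq0$. Regard $\lambda_h$ as a linear map $\CR\lra K$. At almost all $x$, independently of $y$, the coefficient of the pole of order $h+1$ in this equation is a nonzero multiple of $\lambda_h(x)(\ord_xy)$. Hence $\ker\lambda_h$ contains $\Lambda_x$ for almost all $x$, contradicting (b).
\end{proof}

\begin{Corollary}\label{elliptic}
Let $Y$ be a geometrically irreducible affine plane curve over $\Q$ that is not a line. Let $a,b$ be its coordinate functions and let $K=\Q^\alg(Y)$. Then the connected group
\[
G=\{(y_0,y_1,y_2)\in\Gm^3\mid\ell y_1=a\,\ell y_0,\ \ell y_2=b\,\ell y_0\}
\]
is not unirational, and $G(K)$ is dense in $G$ if and only if $Y(\Q)$ is infinite.
\end{Corollary}
\begin{proof}
$G$ is an extension of $\U$ by $(\CC^\times)^3$. So it is connected, and $H=\Gm^3$ is an adapted torus. Since $G\neq H$, there is no splitting.

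The Lie algebra is given by $\delta\eta_1=a\,\delta\eta_0$ and $\delta\eta_2=b\,\delta\eta_0$. As $Y$ is not a line, $\delta a\neq0$ and $c=\delta b/\delta a$ is not constant. Put $v=\eta_1-a\eta_0$ and $f=\eta_2-b\eta_0-cv$. The equations become $\delta v=-(\delta a)\eta_0$ and $\delta f=-(\delta c)v$. So $f$ is an isomorphism $\Dg\lra\U$, and $\Dg$ is parametrisable.

We have $\CR=K\cdot(1,a,b)$, and condition (a) of \ref{curves} holds. Condition (b) says that $(a(x),b(x))\in\Q^2$ for infinitely many $x$.
\end{proof}

\end{document}
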